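# Shi's expanding cone theorems without highest weights or arithmeticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the principal results of R. Shi's *Expanding cone and applications to homogeneous dynamics*: the explicit description of the expanding cone, quantitative non-escape of mass, and effective multiple equidistribution. One explicit vector in an exterior power of the adjoint representation replaces highest weight theory. An elementary argument with flags of abelian subalgebras replaces Margulis arithmeticity, rank one reduction theory and the previously quoted non-divergence theorems. This argument works for every discrete subgroup of every Lie group.

## 1. Introduction

### 1.1 The theorems

Let $H$ be a connected semisimple Lie group without compact factors. Let $P$ be a parabolic subgroup that projects onto no simple factor of $H$, and let $U$ be its unipotent radical. Let $A\le P$ be a maximal connected Ad-diagonalizable subgroup.

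Write $\mathfrak h_\alpha$ for the restricted root spaces, so that $\mathfrak u=\bigoplus_{\alpha\in\Phi(\mathfrak u)}\mathfrak h_\alpha$. The Killing form $(\cdot,\cdot)$ is positive definite on $\mathfrak a$. Define $s_\alpha\in\mathfrak a$ by $(s_\alpha,\cdot)=\alpha$.

The *expanding cone* $A_U^+$ consists of those $a\in A$ with the following property: in every nontrivial irreducible finite-dimensional real representation $V$ of $H$, all eigenvalues of $a$ on the fixed space $V^U$ exceed $1$.

**Theorem A** ([S, Theorem 1.2]). *We have $A_U^+=\exp\mathfrak a_{\mathfrak u}^+$, where*
$$\mathfrak a_{\mathfrak u}^+=\Big\{\sum_{\alpha\in\Phi(\mathfrak u)}t_\alpha s_\alpha:\ \text{all }t_\alpha>0\Big\}.$$

Now let $G$ be a Lie group of dimension $n$ containing $H$, let $\Gamma\le G$ be discrete, and put $X=G/\Gamma$. Fix a Euclidean norm on $\mathfrak g$ and the corresponding right-invariant metric on $G$. Let $B_r$ be the ball of radius $r$ about the identity. The injectivity radius $I(x)$ is the supremum of those $r$ for which $g\mapsto gx$ is injective on $B_r$. Haar measure on $U$ is written $\mu_U$ or $dh$.

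**Theorem B.** *Put $\kappa=n^{-4}$. For every compact $L\subset X$ and bounded open $\Omega\subset U$ there is $C$ such that*
$$\mu_U\{h\in\Omega: I(ahx)<\varepsilon\}\le C\varepsilon^\kappa\qquad\text{for all } a\in\overline{A_U^+},\ x\in L,\ \varepsilon>0.$$

This contains [S, Theorem 1.3], where $G$ is connected semisimple, $\Gamma$ is a lattice, and the exponent may depend on $\Gamma$.

For the third theorem, make the following assumptions.

- $G$ is connected semisimple, $H$ is normal in $G$, and $\Gamma$ is a lattice. We write $\mu$ for the invariant probability measure on $X$.
- $H$ has a spectral gap on $X$. That is, some compactly supported probability measure on $H$ acts on $L^2_0(X)$ with norm less than $1$.
- $b_t=\exp(t\zeta)$ is a one-parameter subgroup of $A$ that projects nontrivially to every simple factor of $H$, and $H^+_{b_1}\le U$. Here $H_a^+=\{h\in H:a^{-j}ha^j\to1\text{ as }j\to\infty\}$.

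For $a\in A$ put
$$\lfloor a\rfloor=\sup\{t\ge0:\ ab_{-t}\in A_U^+,\ H^+_{b_1}\le H^+_{ab_{-t}}\},\qquad \sup\emptyset=0.$$
Let $\|\cdot\|_\ell$ be the $L^2$ Sobolev norm of order $\ell$ defined by a basis of $\mathfrak g$. For a tuple $\Psi=(\psi_1,\dots,\psi_k)$ of functions in $\mathbb R+C_c^\infty(X)$, put
$$\|\Psi\|_\infty=\max_i\sup|\psi_i|,\qquad \|\Psi\|=\max_i\max\{\sup|\psi_i|,\ \operatorname{Lip}\psi_i,\ \|\psi_i\|_\ell\}.$$

**Theorem C** ([S, Theorem 1.5]). *There are $\delta>0$ and $\ell$, depending only on $H$, $X$ and $\{b_t\}$, with the following property. For every compact $L\subset X$ and $f\in C_c^\infty(U)$ there is $M_0$ such that, for all $k\ge1$, all $\Psi$, all $x_1,\dots,x_k\in L$ and all $a_1,\dots,a_k\in A$,*
$$\Big|\int_U f(h)\prod_{i=1}^k\psi_i(a_i\cdots a_1hx_i)\,dh-\int_Uf\,dh\prod_{i=1}^k\mu(\psi_i)\Big|\le M_0k^2\|\Psi\|_\infty^{k-1}\|\Psi\|\,e^{-\delta\min_i\lfloor a_i\rfloor}.$$

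This includes the explicit constant obtained in [S, §4.3].

### 1.2 Previous proofs and what is new

For the standard block horospherical subgroup of $\mathrm{SL}_d(\mathbb R)$ acting on the space of lattices, Theorem C is due to Kleinbock–Margulis [KM12] when $k=1$ and to Kleinbock–Shi–Weiss [KSW] when $k=2$. In full generality the only proofs I know are Shi's. The later papers [PSS] and [KN] quote his results. His proof of Theorem C rests on Theorems A and B, and most of the work lies in those two theorems.

| Step | Used in [S] | Used here |
|---|---|---|
| A, the inclusion $A_U^+\subset\exp\mathfrak a_{\mathfrak u}^+$ | The restricted weight lattice, the Weyl group of a Levi factor, complexification, the highest weight theorem, and lifting to $H$ by tensor powers | One vector in $\bigwedge\mathfrak h$ |
| B | Borel density and decomposition of the lattice, Margulis arithmeticity, non-divergence in the space of lattices [K], Garland–Raghunathan reduction theory, and the rank one theorem of Buenger–Zheng [BZ] | Minkowski's theorem, a sublevel bound for polynomials, and a commutator estimate |
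| C, given A and B | Mixing, two bump functions, the open Bruhat cell and its Haar measure formula | Mixing and one bump function |

The first two rows are the new contributions. The third is a streamlining of the existing argument.

The main new idea is to run the Kleinbock–Margulis flag argument on *abelian* subalgebras of $\mathfrak g$. On such a subalgebra, the logarithms of elements of any discrete group form an additive group, so no rational structure is needed. This gives a general non-divergence theorem (Theorem 3.1), which I have not found in the literature.

Several ideas are borrowed:

- The first half of §2 is Shi's argument, and the top exterior power of a nilradical is a classical device.
- The flag method is due to Margulis, Dani and Kleinbock–Margulis [KM98]. We use the normalization of [K].
- Lemma 3.2 is the commutator trick of Bieberbach, Frobenius and Zassenhaus. Zassenhaus neighbourhoods are used for related purposes in [BZ] and [GLM].
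- The norm argument in §3.2 goes back to Shah [Sh] and appears in [S].
- The thickening in §4 follows [KM12] and [S].

All of these arguments are written out below, and no result of [S] is assumed. We do not treat the separate Theorems 1.4 and 1.6 of [S], on ineffective equidistribution and periodic orbits.

### 1.3 Quoted results

Besides textbook Lie theory and convexity, we use three facts. None of them is needed for Theorem A.

**(F1) Minkowski's second theorem** [C, Ch. VIII]. There is $K=K(n)\ge1$ such that every Euclidean lattice of rank $j\le n$ and covolume $\Delta$ contains linearly independent vectors $v_1,\dots,v_j$ with $\prod\|v_i\|\le K\Delta$.

**(F2) Sublevel sets of polynomials** [BKM, Lemma 3.2]. Let $p$ be a polynomial map of degree at most $d$ from $\mathbb R^m$ to a Euclidean space. For every cube $Q$ and every $\eta>0$,
$$\big|\{u\in Q:\|p(u)\|<\eta\sup\nolimits_Q\|p\|\}\big|\le C_{m,d}\,\eta^{1/(md)}|Q|.$$
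The usual statement concerns scalar polynomials on balls. This form follows by taking a suitable component of $p$ and a ball circumscribed about $Q$.

**(F3) A spectral gap gives exponential mixing** [KS, §3], [KM96, §2.4]. In the setting of Theorem C there are $\gamma>0$ and $\ell$ such that, for $t\ge0$ and $\varphi,\psi\in\mathbb R+C_c^\infty(X)$ with $\mu(\psi)=0$,
$$\Big|\int_X\varphi(x)\psi(b_tx)\,d\mu(x)\Big|\ll e^{-\gamma t}\|\varphi\|_\ell\|\psi\|_\ell.$$

Shi also takes (F3) from the literature. It is usually stated for groups with finite centre and with a gap for each simple factor. The appendix records the reduction to that statement.

## 2. Proof of Theorem A

We use two standard facts.

First, for a root $\alpha$ and $0\ne e_-\in\mathfrak h_{-\alpha}$, there is $e_+\in\mathfrak h_\alpha$ such that $e_+$, $2s_\alpha/(s_\alpha,s_\alpha)$, $e_-$ form an $\mathfrak{sl}_2$-triple [Kn, Proposition 6.52].

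Second, $\mathfrak u$ and $\mathfrak u^-=\bigoplus_{\alpha\in\Phi(\mathfrak u)}\mathfrak h_{-\alpha}$ generate $\mathfrak h$. Indeed, the subalgebra they generate is normalized by the Levi factor, so it is an ideal, and it meets every simple factor. In particular, the $s_\alpha$ with $\alpha\in\Phi(\mathfrak u)$ span $\mathfrak a$.

**Suppose $s\in\mathfrak a_{\mathfrak u}^+$.** Let $V$ be nontrivial and irreducible. The space $V^U$ is spanned by weight vectors. Let $v\neq0$ be one of them, of weight $\lambda$.

For $\alpha\in\Phi(\mathfrak u)$ we have $\mathfrak h_\alpha v=0$. By $\mathfrak{sl}_2$ theory, $\lambda(s_\alpha)\ge0$, and equality forces $\mathfrak h_{-\alpha}v=0$. Equality cannot hold for every such $\alpha$, since $v$ would then be $H$-fixed. Thus $\lambda(s)>0$, and $\exp s\in A_U^+$.

**Suppose $s\notin\mathfrak a_{\mathfrak u}^+$.** The set $\mathfrak a_{\mathfrak u}^+$ is the interior of the polyhedral cone generated by the $s_\alpha$, $\alpha\in\Phi(\mathfrak u)$. So some facet of this cone has an inner normal $z\ne0$ with $(z,s)\le0$. Since $z$ is the inner normal of a facet,

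1. $\alpha(z)\ge0$ for all $\alpha\in\Phi(\mathfrak u)$;
2. $z^\perp$ is spanned by vectors $s_\beta$, where $\beta$ is a root with $\beta(z)=0$.

Let $w\in\bigwedge\mathfrak h$ be the wedge product of a basis of
$$\mathfrak n_z=\bigoplus_{\alpha(z)>0}\mathfrak h_\alpha,$$
the sum being over all roots positive on $z$. Its weight is $\lambda=\sum_{\alpha(z)>0}(\dim\mathfrak h_\alpha)\,\alpha$, so $\lambda(z)>0$.

If $\beta$ is a root with $\beta(z)\ge0$, then $\mathfrak h_\beta$ normalizes $\mathfrak n_z$ and acts nilpotently on it. Hence $\mathfrak h_\beta w=0$. By (1), $w$ is therefore $U$-fixed.

If $\beta(z)=0$, then both $\mathfrak h_{\beta}$ and $\mathfrak h_{-\beta}$ kill $w$, and so does $s_\beta\in[\mathfrak h_\beta,\mathfrak h_{-\beta}]$. By (2), $\lambda$ vanishes on $z^\perp$. So $\lambda$ is a positive multiple of $(z,\cdot)$, and $\lambda(s)\le0$.

Decompose $\bigwedge\mathfrak h$ into irreducible $H$-modules and take a nonzero component of $w$. It is $U$-fixed and has weight $\lambda\neq0$, so its module is nontrivial. The element $\exp s$ multiplies it by $e^{\lambda(s)}\le1$. Hence $\exp s\notin A_U^+$. ∎

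## 3. Non-escape of mass

### 3.1 Non-divergence for an arbitrary discrete subgroup

In this subsection $G$ is any Lie group of dimension $n\ge1$, $\Gamma$ is any discrete subgroup, and $X=G/\Gamma$. We write $gw$ for the adjoint action of $g\in G$ on the Euclidean space $\bigwedge\mathfrak g$. For $x\in X$ put
$$\Lambda_x=\{v\in\mathfrak g:\exp(v)x=x\},\qquad \iota(x)=\min\big(\{1\}\cup\{\|v\|:0\ne v\in\Lambda_x\}\big).$$
The set $\Lambda_x$ is closed and $0$ is isolated in it, so the minimum exists and is positive. We have $\Lambda_{gx}=g\Lambda_x$. Consequently $\iota$ is bounded away from $0$ on compact sets.

**Theorem 3.1.** *Let $\phi:\mathbb R^m\to G$ be a map such that $\operatorname{Ad}\circ\,\phi$ is polynomial of degree at most $d$, where $d\ge1$. Let $Q_0$ be a cube and $0<\tau\le1$, and suppose that*
$$\sup_{u\in Q_0}\|\phi(u)w\|\ge\tau\|w\|\qquad\text{for all }w\in\textstyle\bigwedge\mathfrak g.\tag{3.1}$$
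*Then for all $x\in X$ and $\varepsilon>0$,*
$$\big|\{u\in Q_0:\iota(\phi(u)x)<\varepsilon\}\big|\le C\,\big(\varepsilon/\iota(x)\big)^{1/(mdn^2)}\,|Q_0|,$$
*where $C$ depends only on $G$, the norm, $m$, $d$ and $\tau$.*

**Lemma 3.2.** *There is $r_0\in(0,1]$, depending only on $G$ and the norm, with the following property. If $v$ is a shortest nonzero vector of $\Lambda_y$, and $v'\in\Lambda_y$ has $\|v'\|<r_0$, then $[v',v]=0$.*

*Proof.* The map $q(v,v')=\log(e^{v'}e^ve^{-v'}e^{-v})$ is smooth near $(0,0)$ and vanishes when either argument does. So $\|q(v,v')\|\ll\|v\|\|v'\|$ there.

We may assume $v'\ne0$, so that $\|v\|\le\|v'\|<r_0$. For small $r_0$, the vector $q(v,v')\in\Lambda_y$ is shorter than $v$, and hence is zero. Thus $\exp(e^{\operatorname{ad}v'}v)=\exp v$. Local injectivity of $\exp$ gives $(e^{\operatorname{ad}v'}-1)v=0$.

Finally, $e^{\operatorname{ad}v'}-1=T\operatorname{ad}v'$, where $T=\sum_{i\ge0}(\operatorname{ad}v')^i/(i+1)!$ is invertible for small $r_0$. So $[v',v]=0$. ∎

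*Proof of Theorem 3.1.* Put $c=\min(\tau,r_0)/K$. We may assume $\varepsilon<c\,\iota(x)$, since otherwise the bound is trivial. Define $\eta\in(0,1)$ and $\rho$ by
$$\varepsilon=c\,\iota(x)\,\eta^n,\qquad \rho=\varepsilon/\eta.$$
Write $\Lambda=\Lambda_x$ and $\|v\|_u=\|\phi(u)v\|$.

Call a nonzero subspace $W\subset\mathfrak g$ *admissible* if it is an abelian subalgebra spanned by $W\cap\Lambda$. Then $\exp$ is a homomorphism on $W$. So $W\cap\Lambda$ is a discrete subgroup of $W$, and hence a lattice in $W$.

Let $w$ be the wedge product of a basis of this lattice, and put
$$D_W(u)=\rho^{-\dim W}\|\phi(u)w\|,\qquad D_{\{0\}}=1.$$
Thus $D_W(u)$ is the normalized covolume of $W\cap\Lambda$ for the norm $\|\cdot\|_u$. If $j=\dim W$, then (F1) gives $\|w\|\ge\iota(x)^j/K$. Using (3.1) and $\rho\le c\,\iota(x)$, we get
$$\sup\nolimits_{Q_0}D_W\ge1\quad\text{for every admissible }W.\tag{3.2}$$

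**Step 1: choose flags.** Take $Q_0$ half-open and subdivide it dyadically. Say that an admissible $W$ is *small on $Q$* if $\sup_QD_W<1$. A *flag* is a set of admissible subspaces totally ordered by inclusion. It has at most $n$ members.

To each dyadic cube $Q$ we assign a maximal flag $\mathcal F(Q)$ of subspaces small on $Q$. By (3.2), we must take $\mathcal F(Q_0)=\emptyset$. If $Q$ has parent $Q'$, choose $\mathcal F(Q)$ to extend $\mathcal F(Q')$, and call the added members *new at $Q$*. For $u\in Q_0$, let $\mathcal F(u)=\bigcup_{Q\ni u}\mathcal F(Q)$. This is a flag, and its members satisfy $D_W(u)<1$.

If $W$ is new at $Q$, then it is not small on $Q'$, by the maximality of $\mathcal F(Q')$. The map $u\mapsto\phi(u)w$ has degree at most $dn$. So (F2), applied on $Q'$, gives
$$|\{u\in Q:D_W(u)<\eta\}|\ll\eta^{1/(mdn)}|Q'|\ll\eta^{1/(mdn)}|Q|.$$
Let $E$ be the union of these sets over all pairs $(Q,W)$ with $W$ new at $Q$. A given point lies in $Q$ for at most $n$ such pairs. Hence the volumes $|Q|$, summed over the pairs, total at most $n|Q_0|$, and
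$$|E|\ll\eta^{1/(mdn)}|Q_0|\ll(\varepsilon/\iota(x))^{1/(mdn^2)}|Q_0|.$$

The set $E$ has the following property.

$(*)$ *If an admissible $W$ is comparable with every member of $\mathcal F(u)$, and $D_W(u)<\eta$, then $u\in E$.*

Indeed, by continuity $W$ is small on some dyadic cube $Q\ni u$. By maximality $W\in\mathcal F(Q)$. So $W$ is new at some cube containing $u$, and $u\in E$.

**Step 2: a short vector forces $u\in E$.** Suppose $\iota(\phi(u)x)<\varepsilon$. Call $v\in\Lambda$ *short* if $0<\|v\|_u<\varepsilon$. Short vectors exist by assumption. Let $W$ be the largest member of $\mathcal F(u)$ containing no short vector, or $W=\{0\}$ if there is no such member.

We claim that for some short $v$, the space $W'=W+\mathbb Rv$ is abelian and comparable with every member of $\mathcal F(u)$.

If some member of $\mathcal F(u)$ strictly contains $W$, take a short $v$ in the smallest such member. That member is abelian, so the claim holds.

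Otherwise $W$ contains every member of $\mathcal F(u)$, and comparability is automatic. Take $v$ to be a $\|\cdot\|_u$-shortest nonzero vector of $\Lambda$. If $W=\{0\}$, the claim is clear. If $j=\dim W\ge1$, then (F1) and $D_W(u)<1$ give a basis $v_1,\dots,v_j\in\Lambda$ of $W$ with $\prod\|v_i\|_u<K\rho^j$. No $v_i$ is short, so each satisfies
$$\|v_i\|_u<K\rho^j\varepsilon^{1-j}=Kc\,\iota(x)\,\eta^{n-j}\le r_0.$$
Lemma 3.2, applied at $y=\phi(u)x$, shows that $v$ commutes with every $v_i$. This proves the claim.

Thus $W'$ is admissible. We have $v\notin W$, and $W'\cap\Lambda$ contains $(W\cap\Lambda)+\mathbb Zv$. Therefore
$$D_{W'}(u)\le D_W(u)\,\|v\|_u/\rho<\varepsilon/\rho=\eta.$$
By $(*)$, $u\in E$. ∎

**Remark.** Let $\phi(t)=u_t$ be an Ad-unipotent one-parameter subgroup and $Q_0=[0,T)$. Then (3.1) holds with $\tau=1$. Hence, for every discrete subgroup of every Lie group,
$$\tfrac1T\big|\{t\in[0,T]:\iota(u_tx)<\varepsilon\}\big|\le C(\varepsilon/\iota(x))^{1/n^3}.$$
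This answers the question of Ratner recorded as Conjecture 1.1 in [BZ]. That paper treats rank one groups and their products, in general under restrictions on torsion or elliptic elements.

### 3.2 Proof of Theorem B

The map $\exp:\mathfrak u\to U$ is a diffeomorphism taking Lebesgue measure to Haar measure. Choose a cube $Q_0\subset\mathfrak u$ with $\Omega\subset\exp Q_0$. For $a\in\overline{A_U^+}$ put $\phi(u)=a\exp u$. Since $\mathfrak u$ acts nilpotently on $\mathfrak g$, the map $\operatorname{Ad}\circ\,\phi$ is polynomial of degree at most $n$. We check (3.1) with $\tau$ independent of $a$.

Let $V=\bigwedge\mathfrak g$. The group $A$ is diagonalizable on $V$ and preserves $V^U$, so there is an $A$-equivariant projection $\pi:V\to V^U$. Consider the seminorm
$$w\longmapsto\sup_{u\in Q_0}\|\pi(\exp(u)w)\|.$$
If it vanishes at $w$, then the polynomial $\pi(\exp(u)w)$ vanishes identically. So $\pi$ vanishes on the span of $Uw$. If $w\ne0$, this span contains a nonzero $U$-fixed vector by Engel's theorem, which is impossible. The seminorm is therefore a norm.

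By complete reducibility and the definition of $A_U^+$, the eigenvalues of $a$ on a fixed $A$-eigenbasis of $V^U$ are at least $1$. Hence, uniformly in $a$,
$$\sup_{Q_0}\|a\exp(u)w\|\gg\sup_{Q_0}\|a\,\pi(\exp(u)w)\|\gg\sup_{Q_0}\|\pi(\exp(u)w)\|\gg\|w\|.$$

Theorem 3.1 applies with $m\le n$ and $d=n$, so its exponent is at least $n^{-4}$. Since $\iota$ is bounded below on $L$, this proves Theorem B with $\iota$ in place of $I$.

Finally, $I(y)\gg\iota(y)$. Indeed, if $r$ is small and $g_1y=g_2y$ for distinct $g_1,g_2\in B_r$, then $\log(g_1^{-1}g_2)$ is a nonzero vector of $\Lambda_y$ of norm $O(r)$. ∎

## 4. Proof of Theorem C

By homogeneity, assume $\|\Psi\|_\infty=1$, so that $\|\Psi\|\ge1$. Implied constants may depend on $L$, $f$ and the fixed data, but not on $k$, $\Psi$, the $x_i$ or the $a_i$. Put $t=\min_i\lfloor a_i\rfloor$. We assume $t>0$, since otherwise the bound is trivial.

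**Set-up.** Write $\mathfrak g=\mathfrak q\oplus\mathfrak n$, where $\mathfrak q$ and $\mathfrak n$ are the sums of the eigenspaces of $\operatorname{ad}\zeta$ with nonpositive and positive eigenvalues respectively. Since $\mathfrak h$ is an ideal, $\mathfrak n\subset\mathfrak h$. So $\mathfrak n$ is the Lie algebra of $H^+_{b_1}$, and $\mathfrak n\subset\mathfrak u$. Let
$$\Sigma=\{a\in\overline{A_U^+}:\ \alpha(\log a)\ge0\text{ for all roots }\alpha\text{ with }\alpha(\zeta)>0\}.$$
By Theorem A, this is a closed semigroup. It contains the positive ray $\exp(\mathbb R_{\ge0}\zeta)$, because the definition of the Killing form gives
$$\zeta=2\sum_{\alpha(\zeta)>0}(\dim\mathfrak h_\alpha)\,\alpha(\zeta)\,s_\alpha.$$
The definition of $\lfloor\cdot\rfloor$ now gives $a_i\in b_{\lfloor a_i\rfloor}\Sigma\subset b_t\Sigma$. Put $g_0=1$ and $g_i=a_i\cdots a_1$. Then
$$g_jg_i^{-1}\in b_t\Sigma\qquad(0\le i<j\le k).\tag{4.1}$$

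Fix $1\le j\le k$. Put $a=b_{-t}g_j\in\Sigma$ and $\psi=\psi_j-\mu(\psi_j)$, and define
$$F(h)=f(h)\prod_{1\le i<j}\psi_i(g_ihx_i),\qquad J=\int_UF(h)\,\psi(b_tahx_j)\,dh.$$
It suffices to prove
$$|J|\ll k\|\Psi\|e^{-\delta t}.\tag{4.2}$$
Indeed, (4.2) lets us replace $\psi_k,\psi_{k-1},\dots,\psi_1$ by their means one at a time, and these means have absolute value at most $1$.

**Step 1: insert a small element of $G$.** By the inverse function theorem there is $r_1\in(0,1)$ such that, for $r\le r_1$, each $g\in B_r$ can be written as
$$g=\exp q\,\exp v,\qquad q\in\mathfrak q,\quad v\in\mathfrak n,\quad \|q\|,\|v\|\ll r.$$
In $J$, make the measure-preserving substitution $h\mapsto h'=a^{-1}\exp(v)\,a\,h$. For $0\le i<j$ we have
$$g_ih'=\exp\big(\operatorname{Ad}(g_ia^{-1})v\big)\,g_ih.$$
By (4.1), $ag_i^{-1}\in\Sigma$, so $\|\operatorname{Ad}(g_ia^{-1})v\|\ll r$. The Lipschitz bounds for $f$ and the $\psi_i$, with the compact support of $f$, give
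$$\int_U|F(h')-F(h)|\,dh\ll k\|\Psi\|r.$$

Moreover,
$$b_tg\,ah=\exp(\operatorname{Ad}(b_t)q)\,b_t\,ah',\qquad\|\operatorname{Ad}(b_t)q\|\ll r.$$
So $\psi(b_tah'x_j)=\psi(b_tgahx_j)+O(\|\Psi\|r)$. Hence, for every $g\in B_r$,
$$J=\int_UF(h)\,\psi(b_tg\,ahx_j)\,dh+O(k\|\Psi\|r).\tag{4.3}$$

**Step 2: average over $g$.** Normalize Haar measure on $G$ to agree locally with $\mu$. Choose a smooth probability density $\theta$, compactly supported in $B_r$, whose derivatives of order at most $\ell$ are $O(r^{-n-\ell})$. Averaging (4.3) against $\theta$ gives
$$J=\int_UF(h)\,\Theta(ahx_j)\,dh+O(k\|\Psi\|r),\qquad \Theta(y)=\int_G\theta(g)\psi(b_tgy)\,dg.$$

Suppose $I(y)\ge2r$. Then $\theta_y(gy)=\theta(g)$ for $g\in B_r$, extended by zero, defines a function $\theta_y\in C_c^\infty(X)$ with $\|\theta_y\|_\ell\ll r^{-n-\ell}$. By (F3),
$$|\Theta(y)|=\Big|\int_X\theta_y(x)\psi(b_tx)\,d\mu(x)\Big|\ll\|\Psi\|r^{-n-\ell}e^{-\gamma t}.$$

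By Theorem B, the set of $h\in\operatorname{supp}f$ with $I(ahx_j)<2r$ has measure $O(r^\kappa)$. On that set we use $|\Theta|\le2$. Altogether,
$$|J|\ll k\|\Psi\|\big(r+r^\kappa+r^{-n-\ell}e^{-\gamma t}\big).$$
Taking $r=r_1e^{-\gamma t/(n+\ell+1)}$ proves (4.2), with
$$\delta=\frac{\gamma}{n^4(n+\ell+1)}.\qquad\qquad∎$$

## Appendix. The form of exponential mixing used

The published result is the following ([KM96, Corollary 2.4.4], after [KS]). Let $S$ be a connected noncompact simple Lie group with finite centre. In a unitary representation of $S$ without almost invariant vectors, there are $\gamma>0$ and $\ell$ such that
$$|\langle gv,w\rangle|\ll e^{-\gamma\operatorname{dist}(g,1)}\|v\|_\ell\|w\|_\ell$$
for all $g\in S$ and all smooth vectors $v,w$. We deduce (F3) from this.

**Reduction to finite centre.** Let $Z$ be the centre of $G$. Commutators in $\overline{Z\Gamma}$ lie in $\Gamma$, so the identity component of $\overline{Z\Gamma}$ centralizes $\Gamma$. For $v$ in its Lie algebra, $g\Gamma\mapsto\operatorname{Ad}(g)v$ is therefore a well-defined continuous map on $X$.

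Along the orbits of an Ad-unipotent element of $H$ this map is polynomial, hence constant by Poincaré recurrence and continuity. Such elements generate $H$, which is ergodic because of the gap. So the map is constant, $v$ is central, and $v=0$.

Thus $Z\Gamma$ is discrete, and it contains the lattice $\Gamma$ with finite index. Dividing by $Z\cap\Gamma$, which acts trivially on $X$, we may assume that $Z$ is finite.

**Reduction to simple factors.** Let $H_1,\dots,H_p$ be the simple factors of $H$. Let $T_i$ be the operator on $L_0^2(X)$ given by a symmetric, everywhere positive probability density on $H_i$. Let $E_i$ be its spectral projection for $(1-\epsilon,1]$. The $E_i$ commute.

For small $\epsilon$ we have $E_1\cdots E_p=0$. Otherwise there are unit vectors $v_N$ with $T_iv_N-v_N\to0$ for all $i$. Along a subsequence, $hv_N-v_N\to0$ for almost every $h$ in each $H_i$. The elements $h$ with this property form a group, so it holds for all $h\in H$. By dominated convergence, this contradicts the gap.

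Let $R_i$ be the orthogonal projection onto the closed span of $H_iE_iL_0^2$. The $R_i$ commute with $H$, with all the $E_j$, and with each other. An operator that commutes with $H_i$ and kills the range of $E_i$ also kills the range of $R_i$. Replacing the factors one at a time, we obtain $R_1\cdots R_p=0$.

So $L_0^2$ is the orthogonal sum of the $H$-invariant spaces
$$V_i=R_1\cdots R_{i-1}(1-R_i)L^2_0.$$
On $V_i$ we have $T_i\le1-\epsilon$, so $H_i$ has no almost invariant vectors there.

Write $b_t=b_t'b_t''$, where $b'_t$ is the nontrivial $H_i$-component and $b_t''$ commutes with $H_i$. Neither $b_t''$ nor the projection to $V_i$ increases $H_i$-Sobolev norms. Applying the quoted result to $b_t'$ on $V_i$ and summing over $i$ gives (F3). ∎
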